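\documentclass{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uC}{\underline{C}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uZ}{\underline{Z}}

\title[Acyclic models for $k$-graphs]{Acyclic models and the cohomology of higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the cubical and categorical cohomology groups of a $k$-graph are
isomorphic. The proof is by acyclic models, with rectangular boxes as the models. It works in every
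degree, and in degrees at most two it yields the isomorphisms of Kumjian, Pask and Sims. We also
shorten the proof of their groupoid model for twisted $k$-graph $C^*$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

The higher-rank graphs, or $k$-graphs, of Kumjian and Pask \cite{KP} are categories whose morphisms
have degrees in $\NN^k$ and factorise uniquely according to degree. A $k$-graph $\Lambda$ has two
cohomology theories with coefficients in an abelian group $A$. The cubical theory $H^*(\Lambda,A)$
of \cite{KPS1} is built from unit cubes and is suited to computation. The categorical theory
$\uH^*(\Lambda,A)$ of \cite{KPS2} is built from composable tuples and is suited to the study of
twisted $C^*$-algebras.

Kumjian, Pask and Sims proved in \cite{KPS2} that the two theories agree in degrees $0$, $1$ and
$2$. In degree $2$ they construct a map $\phi \mapsto c_\phi$ on cocycles by a confluence argument
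on a graph of factorisations. They then develop a theory of central extensions of $k$-graphs to show
that the induced map on cohomology is bijective. Gillaspy and Wu \cite{GW} later gave two proofs
valid in all degrees, both of which begin by building a cubical complex of free $\Lambda$-modules.
The first shows that this complex is a resolution, by proving that the topological realisation of
any $k$-graph with an initial vertex is contractible. The second writes down chain maps in both
directions and verifies them by calculation. Their results include non-constant coefficients and
closed formulae in all degrees, which we do not pursue.

In this paper we show that the comparison needs only the homology of a rectangular box. A path of
degree $m$ in $\Lambda$ is the same thing as a morphism into $\Lambda$ from the box $\Omega_m$, so
every cube and every composable tuple comes canonically from a box. Both chain complexes of a box
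are exact: one is the cellular complex of a product of intervals, and the other is a cone. Hence the
required chain maps and homotopies can be chosen on boxes, one degree at a time, and then carried to
$\Lambda$. No extensions, modules, resolutions or topological realisations are needed, and there are
no formulae to verify.

This is the method of acyclic models of Eilenberg and Mac\,Lane \cite{EM}, who used it to compare
cubical and simplicial singular homology. Mundey and Sims \cite{MS} have applied it in a setting
close to ours, to compare the categorical homology of a Zappa--Sz\'ep product with the homology of a
double complex. Our contribution is to observe that, with boxes as models, the method compares the
two complexes of a $k$-graph directly. We have not found this argument in the literature. We write
it out in full, so no acyclic models theorem is assumed.

The whole proof of the isomorphism is in Section~\ref{sec:models}. In Section~\ref{sec:low} we check
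that in low degrees it is given by the maps of \cite[Remark~3.9 and Theorems 3.10, 3.16
and~4.15]{KPS2}. Section~\ref{sec:groupoid} is independent of these two sections. It gives a shorter
route to the other principal result of \cite{KPS2}, that twisted $k$-graph $C^*$-algebras are
twisted groupoid $C^*$-algebras. No result of \cite{KPS2} or \cite{GW} is used in our proofs.

\section{Preliminaries}

\subsection{Higher-rank graphs}
Fix $k \in \NN$, write $e_1, \dots, e_k$ for the generators of $\NN^k$, and order $\NN^k$
coordinatewise. A \emph{$k$-graph} is a countable category $\Lambda$ with a functor
$d : \Lambda \to \NN^k$ such that whenever $d(\lambda) = p+q$ there is exactly one factorisation
$\lambda = \mu\nu$ with $d(\mu) = p$ and $d(\nu) = q$. We put $\Lambda^m := d^{-1}(m)$, identify
$\Lambda^0$ with the set of objects, or \emph{vertices}, and write $r, s$ for range and source.
Elements of $\Lambda$ are \emph{paths}, and those of degree $e_i$ are \emph{edges of colour $i$}.
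For $p \le q \le d(\lambda)$, let $\lambda(p,q)$ be the middle factor when $\lambda$ is factorised
with degrees $p$, $q-p$ and $d(\lambda)-q$. A \emph{morphism} of $k$-graphs is a degree-preserving
functor.

For $m \in \NN^k$, the \emph{box} $\Omega_m$ is the $k$-graph $\{(p,q) : 0 \le p \le q \le m\}$ with
$(p,q)(q,q') = (p,q')$ and $d(p,q) = q-p$. Each $\lambda \in \Lambda^m$ determines a morphism
\[
\hat\lambda : \Omega_m \to \Lambda, \qquad \hat\lambda(p,q) := \lambda(p,q)
\]
(cf.\ \cite[Remarks~2.2]{KP}). By uniqueness of factorisations,
\begin{equation}\label{eq:hat}
\widehat{\theta(\lambda)} = \theta \circ \hat\lambda
\quad\text{for every morphism $\theta : \Lambda \to \Gamma$.}
\end{equation}

\subsection{Cohomology of \texorpdfstring{$k$}{k}-graphs}
An \emph{$n$-cube} is a path $\lambda$ of degree $e_{i_1} + \dots + e_{i_n}$ with
$i_1 < \dots < i_n$. The \emph{cubical complex} has as $C_n(\Lambda)$ the free abelian group on the
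$n$-cubes, with boundary
\begin{equation}\label{eq:cub}
\partial\lambda = \sum_{j=1}^n (-1)^j
\big(\lambda(0, d(\lambda) - e_{i_j}) - \lambda(e_{i_j}, d(\lambda))\big).
\end{equation}
The \emph{categorical complex} has $\uC_0(\Lambda) := \ZZ\Lambda^0$, and for $n \ge 1$ the group
$\uC_n(\Lambda)$ is free on the composable $n$-tuples none of whose entries is a vertex. The
boundary is $\partial(\lambda) = s(\lambda) - r(\lambda)$ for $n = 1$, and for $n \ge 2$ it is
\begin{align*}
\partial(\lambda_1, \dots, \lambda_n) = (\lambda_2, \dots, \lambda_n)
 &+ \sum_{i=1}^{n-1} (-1)^i (\lambda_1, \dots, \lambda_i\lambda_{i+1}, \dots, \lambda_n) \\
 &+ (-1)^n (\lambda_1, \dots, \lambda_{n-1}).
\end{align*}
By definition, $H^*(\Lambda,A)$ and $\uH^*(\Lambda,A)$ are the cohomology groups of
$\Hom(C_*(\Lambda),A)$ and $\Hom(\uC_*(\Lambda),A)$. We write $Z^n$ and $\uZ^n$ for the groups of
cocycles. Extending categorical cochains by zero to tuples that contain a vertex gives the
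normalised cochains of \cite{KPS2}.

A morphism $\theta$ of $k$-graphs takes generators to generators, and so induces chain maps
$\theta_*$ on both complexes. A family of homomorphisms between chain groups, one for each $k$-graph,
is \emph{natural} if it commutes with every $\theta_*$. Except when forming cohomology, we augment
both complexes by putting $\ZZ$ in degree $-1$ and $\partial v = 1$ for $v \in \Lambda^0$. The two
complexes are then identical in degrees $-1$ and $0$.

\section{Acyclic models}\label{sec:models}

\begin{thm}\label{thm:main}
There are natural chain maps $\alpha : \uC_* \to C_*$ and $\beta : C_* \to \uC_*$ that are the
identity in degrees $-1$ and $0$. Any such $\alpha$ and $\beta$ induce mutually inverse isomorphisms
\[
H^n(\Lambda, A) \cong \uH^n(\Lambda, A)
\]
for every $k$-graph $\Lambda$, every abelian group $A$ and every $n \ge 0$.
\end{thm}

The proof rests on two lemmas.

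\begin{lem}\label{lem:box}
For each $m \in \NN^k$, the augmented complexes $C_*(\Omega_m)$ and $\uC_*(\Omega_m)$ are exact.
\end{lem}
\begin{proof}
Identify a cube $(p,q)$ of $\Omega_m$ with the cell $\prod_i [p_i, q_i]$ of $\prod_i [0,m_i]$. Then
\eqref{eq:cub} is the product rule for the boundary of this cell. So $C_*(\Omega_m)$ is the
augmented cellular complex of a product of intervals, and is exact.

The generators of $\uC_n(\Omega_m)$ correspond to the chains $[p_0 < \dots < p_n]$ in
$\{p \in \NN^k : p \le m\}$, and $\partial$ is the alternating sum of the chains obtained by
omitting one term. Put $h(1) := [0]$, and let $h[p_0 < \dots < p_n]$ be $[0 < p_0 < \dots < p_n]$ if
$p_0 \ne 0$, and zero otherwise. Then $\partial h + h\partial = \id$.
\end{proof}

\begin{lem}\label{lem:lift}
Let each of $D$ and $E$ be one of $C$ and $\uC$, and let $n, l \ge 0$. If $u : D_n \to E_l$ is
natural and $\partial u = 0$, then there is a natural $w : D_n \to E_{l+1}$ with $\partial w = u$.
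\end{lem}
\begin{proof}
Let $x$ be a generator of $D_n(\Lambda)$. If $x$ is a cube or a vertex, put $\lambda := x$ and
$x^\circ := (0, d(\lambda))$. If $x = (\lambda_1, \dots, \lambda_n)$, put
$\lambda := \lambda_1 \cdots \lambda_n$ and
\[
x^\circ := [0 < d(\lambda_1) < d(\lambda_1\lambda_2) < \dots < d(\lambda)].
\]
In either case $x^\circ$ is a generator of $D_n(\Omega_{d(\lambda)})$, which we call the
\emph{model} of $x$, and $x = \hat\lambda_*(x^\circ)$.

For each model $y \in D_n(\Omega_m)$, the chain $u(y)$ is a cycle, so by Lemma~\ref{lem:box} we may
choose $z_y \in E_{l+1}(\Omega_m)$ with $\partial z_y = u(y)$. Define
$w(x) := \hat\lambda_*(z_{x^\circ})$. Since $x$ and $\theta_* x$ have the same model,
\eqref{eq:hat} shows that $w$ is natural. Since $u$ is natural,
$\partial w(x) = \hat\lambda_* u(x^\circ) = u(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\alpha$ has been defined as a natural chain map up to degree $n \ge 0$. Then
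$\partial(\alpha_n\partial) = \alpha_{n-1}\partial\partial = 0$, so Lemma~\ref{lem:lift} gives a
natural $\alpha_{n+1}$ with $\partial\alpha_{n+1} = \alpha_n\partial$. This constructs $\alpha$, and
the same argument constructs $\beta$.

Now let $\gamma$ be $\id - \alpha\beta$ or $\id - \beta\alpha$. It is a natural chain map that
vanishes in degrees $-1$ and $0$. Put $h_{-1} = h_0 = 0$, and suppose that natural maps
$h_{n-1}$ and $h_n$ satisfy $\gamma_n = \partial h_n + h_{n-1}\partial$. Then
\[
\partial(\gamma_{n+1} - h_n\partial) = (\gamma_n - \partial h_n)\partial
 = h_{n-1}\partial\partial = 0,
\]
so Lemma~\ref{lem:lift} gives a natural $h_{n+1}$ with
$\partial h_{n+1} = \gamma_{n+1} - h_n\partial$. Thus $\gamma$ is null-homotopic, and since
$h_{-1} = 0$ this remains so on the unaugmented complexes. Applying $\Hom(\,\cdot\,, A)$ completes
the proof.
\end{proof}

\section{Cocycles of low degree}\label{sec:low}

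The induction above can be started from any natural chain map defined in the first few degrees. We
use this freedom to recover the maps of \cite{KPS2}, which we first recall.

\begin{ntn}
Write $\overline{\lambda}$ for the factorisation of $\lambda$ into edges of nondecreasing colour.
For a $2$-cube $\kappa$ of degree $e_i + e_j$ with $i < j$, we always write $\kappa = fg = g'f'$,
where $f, f'$ have colour $i$ and $g, g'$ have colour $j$. By \eqref{eq:cub},
\begin{equation}\label{eq:square}
\partial\kappa = (f + g) - (g' + f').
\end{equation}
To \emph{flip} $\kappa$ in a string of edges is to replace consecutive edges $g'f'$ by $fg$. Each
flip reduces the number of pairs of edges whose colours are out of order, so repeated flips turn any
factorisation of $\lambda$ into edges into $\overline{\lambda}$. For $\phi \in Z^2(\Lambda,A)$ and
composable $\mu, \nu$, put
\[
c_\phi(\mu,\nu) := \phi(\kappa_1) + \dots + \phi(\kappa_N),
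\]
where $\kappa_1, \dots, \kappa_N$ are the $2$-cubes flipped in turning
$\overline{\mu}\,\overline{\nu}$ into $\overline{\mu\nu}$.
\end{ntn}

\begin{thm}\label{thm:low}
Let $\Lambda$ be a $k$-graph and let $A$ be an abelian group.
\begin{enumerate}
\item We have $H^0(\Lambda,A) = \uH^0(\Lambda,A)$.
\item Restriction to edges is an isomorphism $\uZ^1(\Lambda,A) \to Z^1(\Lambda,A)$, and it induces
    an isomorphism $\uH^1(\Lambda,A) \to H^1(\Lambda,A)$.
\item The value $c_\phi(\mu,\nu)$ does not depend on the sequence of flips. The map
    $\phi \mapsto c_\phi$ is a homomorphism $Z^2(\Lambda,A) \to \uZ^2(\Lambda,A)$, and it induces an
    isomorphism $H^2(\Lambda,A) \to \uH^2(\Lambda,A)$. The inverse is $[c] \mapsto [\phi_c]$, where
    $\phi_c(\kappa) := c(g',f') - c(f,g)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\alpha_1(\lambda)$ be the sum of the edges of $\overline{\lambda}$, so that
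$\partial\alpha_1(\lambda) = s(\lambda) - r(\lambda)$. By \eqref{eq:square}, flipping $\kappa$ adds
$\partial\kappa$ to the sum of the edges in a string. So every sequence of flips from
$\overline{\mu}\,\overline{\nu}$ to $\overline{\mu\nu}$ satisfies
\begin{equation}\label{eq:flips}
\partial(\kappa_1 + \dots + \kappa_N) = \alpha_1(\mu\nu) - \alpha_1(\mu) - \alpha_1(\nu)
 = -\alpha_1\partial(\mu,\nu).
\end{equation}
Put $\alpha_2(\mu,\nu) := -(\kappa_1 + \dots + \kappa_N)$ for the sequence that always flips as far
to the left as possible. Also put $\beta_1(e) := (e)$ for each edge $e$, and
$\beta_2(\kappa) := (f,g) - (g',f')$. These maps are natural, and they commute with $\partial$ by
\eqref{eq:square} and \eqref{eq:flips}. So they extend to chain maps as in Theorem~\ref{thm:main}.

Statement~(1) holds because $\alpha_0 = \id$. Restriction to edges is composition with $\beta_1$, so
it induces an isomorphism on first cohomology. It is surjective on cocycles because
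$\alpha_1\beta_1 = \id$. It is injective on cocycles because a categorical $1$-cocycle is a functor,
and so is determined by its values on edges. This proves~(2).

For~(3), take two sequences of flips for $(\mu,\nu)$. They are the images under $\widehat{\mu\nu}$
of the sequences of flips at the same positions for the model $(\mu,\nu)^\circ$ in
$\Omega_{d(\mu\nu)}$. By \eqref{eq:flips}, the two sums of $2$-cubes in this box have the same
boundary, so by Lemma~\ref{lem:box} they differ by a boundary. The same then holds for their images
in $\Lambda$, and $\phi$ vanishes on boundaries. Hence $c_\phi$ is well defined. Now
$c_\phi = -\phi \circ \alpha_2$ and $\phi_c = -c \circ \beta_2$, so the rest of~(3) follows from
Theorem~\ref{thm:main}.
\end{proof}

The remaining assertions of \cite[Theorem~3.16]{KPS2} are immediate from the definition. We have
$c_\phi(\mu,\nu) = 0$ when $\overline{\mu}\,\overline{\nu} = \overline{\mu\nu}$, since no flip is
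made, and $c_\phi(g',f') = \phi(\kappa)$, since one flip is made. The sign in
$c_\phi = -\phi\circ\alpha_2$ also appears in the comparison with \cite{KPS2} made in \cite{GW}.

\section{Twisted groupoid \texorpdfstring{$C^*$}{C*}-algebras}\label{sec:groupoid}

In this section we reprove \cite[Corollary~7.9]{KPS2}. The groupoid cocycle is that of \cite{KPS2},
and the proof of injectivity is the usual gauge-averaging argument, which goes back to an Huef and
Raeburn \cite{aHR} and is also used in \cite{KPS2}. The saving comes from writing down the images of
the elements $s_\mu s_\nu^*$ first, and defining the cocycle so that they multiply correctly. This
works for every partition of the groupoid, so partitions need not be compared.

Assume that $\Lambda$ is row-finite with no sources, meaning that each
$v\Lambda^m := \Lambda^m \cap r^{-1}(v)$ is finite and nonempty. Fix $c \in \uZ^2(\Lambda,\TT)$,
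written multiplicatively. Then $C^*(\Lambda,c)$ is the universal $C^*$-algebra generated by elements
$s_\lambda$, $\lambda \in \Lambda$, such that the $s_v$, $v \in \Lambda^0$, are mutually orthogonal
projections and
\begin{equation}\label{eq:CK}
s_\mu s_\nu = c(\mu,\nu)s_{\mu\nu}, \qquad s_\lambda^* s_\lambda = s_{s(\lambda)}, \qquad
s_v = \sum_{\lambda \in v\Lambda^m} s_\lambda s_\lambda^*
\end{equation}
for all composable $\mu,\nu$ and all $\lambda$, $v$ and $m$.

The path groupoid $\Gg$ of \cite{KP} is the union, over pairs with $s(\mu) = s(\nu)$, of the sets
\[
Z(\mu,\nu) := \{(\mu x, d(\mu) - d(\nu), \nu x) : x \text{ is an infinite path with range }
s(\mu)\},
\]
with product $(x,m,y)(y,n,z) = (x,m+n,z)$. It is a Hausdorff \'etale groupoid, and the $Z(\mu,\nu)$
form a basis of nonempty compact open bisections \cite[Proposition~2.8]{KP}. Given a normalised
continuous $2$-cocycle $\sigma : \Gg^{(2)} \to \TT$, Renault's algebras $C^*(\Gg,\sigma)$ and
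$C^*_r(\Gg,\sigma)$ are the full and reduced completions of $C_c(\Gg)$ with the operations
\[
(ab)(g) = \sum_{g_1 g_2 = g} \sigma(g_1,g_2)a(g_1)b(g_2), \qquad
a^*(g) = \overline{\sigma(g^{-1},g)a(g^{-1})};
\]
see \cite{Renault}. On functions supported in a bisection, both norms equal the supremum norm.

\begin{ntn}
A \emph{chart} for composable $g_1, \dots, g_n \in \Gg$ is a tuple $(\mu_0, \dots, \mu_n)$ with
$g_i \in Z(\mu_{i-1},\mu_i)$ for all $i$. An \emph{extension} of a tuple is obtained by multiplying
all its entries on the right by one path. Charts exist, and any two charts for $g_1, \dots, g_n$
have a common extension that is again a chart. To see this, take sufficiently long initial segments
of the infinite paths $r(g_1), s(g_1), \dots, s(g_n)$, with the appropriate differences of degree.

Fix a set $\Pp$ of pairs containing exactly one chart $(\mu_g,\nu_g)$ for each $g \in \Gg$. For
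example, for $g = (x,m,y)$ take the shortest chart $(\mu,\nu)$ with
$d(\mu) \in (m \vee 0) + \NN(1,\dots,1)$. Such a chart is shortest precisely when it extends no
shorter pair of this form, and that condition does not involve $g$.

Put $\omega(\mu,\nu;\tau) := c(\mu,\tau)\overline{c(\nu,\tau)}$. The cocycle identity for $c$ gives
\begin{equation}\label{eq:omega}
\omega(\mu,\nu;\tau\tau') = \omega(\mu,\nu;\tau)\,\omega(\mu\tau,\nu\tau;\tau').
\end{equation}
For $g \in Z(\mu,\nu)$, choose a chart $(\mu\tau,\nu\tau) = (\mu_g\rho,\nu_g\rho)$ for $g$ and put
\[
u_{\mu,\nu}(g) := \omega(\mu,\nu;\tau)\,\overline{\omega(\mu_g,\nu_g;\rho)}.
\]
Put $u_{\mu,\nu} := 0$ off $Z(\mu,\nu)$.
\end{ntn}

By \eqref{eq:omega}, the value $u_{\mu,\nu}(g)$ is unchanged when the chart is extended, so it is
well defined. Moreover $u_{\mu,\nu}$ is locally constant, $u_{\mu,\mu} = 1_{Z(\mu,\mu)}$, and
\begin{equation}\label{eq:restrict}
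u_{\mu,\nu} = c(\mu,\tau)\overline{c(\nu,\tau)}\,u_{\mu\tau,\nu\tau}
\quad\text{on $Z(\mu\tau,\nu\tau)$.}
\end{equation}

\begin{lem}\label{lem:sigma}
There is a normalised continuous $2$-cocycle $\sigma_c$ on $\Gg$ such that
\begin{equation}\label{eq:sigma}
\sigma_c(g,h)\,u_{\lambda,\mu}(g)\,u_{\mu,\nu}(h) = u_{\lambda,\nu}(gh)
\end{equation}
for every chart $(\lambda,\mu,\nu)$ for $g,h$. In $C^*(\Gg,\sigma_c)$ we have
$u_{\lambda,\mu}u_{\mu,\nu} = u_{\lambda,\nu}$ and $u_{\mu,\nu}^* = u_{\nu,\mu}$.
\end{lem}
\begin{proof}
By \eqref{eq:restrict}, extending the chart multiplies both sides of \eqref{eq:sigma} by the same
scalar. So \eqref{eq:sigma} defines a locally constant function $\sigma_c$, which is normalised
because $u_{\mu,\mu} = 1_{Z(\mu,\mu)}$. If $(\mu_0,\dots,\mu_3)$ is a chart for $g_1,g_2,g_3$, then
both $\sigma_c(g_1,g_2)\sigma_c(g_1g_2,g_3)$ and $\sigma_c(g_2,g_3)\sigma_c(g_1,g_2g_3)$ equal
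$u_{\mu_0,\mu_3}(g_1g_2g_3)\big/\prod_i u_{\mu_{i-1},\mu_i}(g_i)$. So $\sigma_c$ is a cocycle.

Each element of $Z(\lambda,\nu)$ factorises uniquely as $gh$ with $g \in Z(\lambda,\mu)$ and
$h \in Z(\mu,\nu)$, so \eqref{eq:sigma} gives the product formula. Applied to $g^{-1}, g$ with the
chart $(\mu,\nu,\mu)$, it gives the adjoint formula.
\end{proof}

For a chart
$(\mu_g\rho_1, \nu_g\rho_1, \nu_h\rho_2) = (\mu_{gh}\rho_3, \mu_h\rho_2, \nu_{gh}\rho_3)$,
equation~\eqref{eq:sigma} reads
\[
\sigma_c(g,h) = \omega(\mu_g,\nu_g;\rho_1)\,\omega(\mu_h,\nu_h;\rho_2)\,
\overline{\omega(\mu_{gh},\nu_{gh};\rho_3)},
\]
so $\sigma_c$ is the cocycle of \cite[Lemma~6.3]{KPS2}.

\begin{thm}\label{thm:groupoid}
The assignment $s_\lambda \mapsto u_{\lambda,s(\lambda)}$ determines isomorphisms
\[
C^*(\Lambda,c) \cong C^*(\Gg,\sigma_c) \cong C^*_r(\Gg,\sigma_c).
\]
\end{thm}
\begin{proof}
Put $t_\lambda := u_{\lambda,s(\lambda)}$. The $t_v = 1_{Z(v,v)}$ are mutually orthogonal
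projections. Lemma~\ref{lem:sigma} gives $t_\lambda^* t_\lambda = t_{s(\lambda)}$ and
$t_\lambda t_\lambda^* = 1_{Z(\lambda,\lambda)}$, and hence the last two relations
in~\eqref{eq:CK}. Only the values of $t_\mu$ on $Z(\mu\nu,\nu)$ contribute to $t_\mu t_\nu$, so
\eqref{eq:restrict} gives
$t_\mu t_\nu = c(\mu,\nu)u_{\mu\nu,\nu}u_{\nu,s(\nu)} = c(\mu,\nu)t_{\mu\nu}$. We obtain a
homomorphism $\pi : C^*(\Lambda,c) \to C^*(\Gg,\sigma_c)$ with
$\pi(s_\mu s_\nu^*) = u_{\mu,\nu}$.

If $(\mu,\nu)$ extends a member of $\Pp$, then $u_{\mu,\nu}$ is a nonzero multiple of
$1_{Z(\mu,\nu)}$. Each element of $C_c(\Gg)$ is a finite sum of functions supported in the
bisections indexed by $\Pp$, and each summand is a uniform limit of combinations of such indicator
functions within its bisection. So $\pi$ is surjective. It now suffices to show that its composite
$\pi_r$ with the quotient map onto $C^*_r(\Gg,\sigma_c)$ is injective.

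By \eqref{eq:CK}, $s_\mu^* s_\nu = \delta_{\mu,\nu}s_{s(\mu)}$ when $d(\mu) = d(\nu)$, and
$s_\mu s_\nu^* = \sum_{\tau \in s(\mu)\Lambda^m} \omega(\mu,\nu;\tau)s_{\mu\tau}s_{\nu\tau}^*$ for
all $m$. It follows that the $s_\mu s_\nu^*$ span a dense $*$-subalgebra. The universal property
gives a continuous action of $\TT^k$ with $\gamma_z(s_\lambda) = z^{d(\lambda)}s_\lambda$. Averaging
over $\gamma$ gives a faithful expectation $\Phi$ onto the closure of
$F := \operatorname{span}\{s_\mu s_\nu^* : d(\mu) = d(\nu)\}$. By the same two identities, each
element of $F$ lies in a finite direct sum of matrix algebras whose matrix units are elements
$s_\mu s_\nu^*$ with $\mu, \nu$ of one fixed degree. These matrix units have nonzero images under
$\pi_r$. So $\pi_r$ is isometric on $F$, and hence on the range of $\Phi$.

Finally, multiplication by $(x,m,y) \mapsto z^m$ is implemented by a diagonal unitary in each
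regular representation of $C_c(\Gg)$. It therefore defines an automorphism of
$C^*_r(\Gg,\sigma_c)$, which $\pi_r$ intertwines with $\gamma_z$. So $\ker\pi_r$ is
$\gamma$-invariant. If $a \in \ker\pi_r$, then $\Phi(a^*a) \in \ker\pi_r$, whence $\Phi(a^*a) = 0$
and $a = 0$.
\end{proof}

\end{document}
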